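\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm, hyperref}
\usepackage[left=1in,top=1in,right=1in]{geometry}
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{An exact bound for disjoint $4$-faces at a vertex\\ of a simple topological graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that each vertex of a complete simple topological graph on $n\geq 4$ vertices lies on the boundaries of $\lceil (n-1)/6\rceil$ pairwise disjoint $4$-faces, and that this number is best possible for every $n$. Previously, Zeng obtained $n/168$ pairwise disjoint $4$-faces with no control over their vertices. We also draw complete simple topological graphs in the unit square whose $4$-faces all have area at least $10/(3n+10)$. Hence the number of pairwise disjoint $4$-faces that can be guaranteed, with no vertex prescribed, lies between $(n-1)/6$ and $3n/10+1$. In particular, convex position is not extremal.
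\end{abstract}

\section{Introduction}

In a \emph{topological graph}, the vertices are points of the plane, and each edge is a simple arc that joins its two endpoints and avoids all other vertices. The graph is \emph{simple} if any two edges have at most one common point, which is a shared endpoint or a proper crossing. A subgraph without crossings is called \emph{plane}, and the components of the complement of a drawing are its \emph{cells}. The bounded cell of a plane cycle of length $k$ in a topological graph $G$ is a \emph{$k$-face generated by $G$}. Faces are open sets, and they may contain vertices and be traversed by edges of $G$. We say that a face is \emph{at} a vertex $v$ if its boundary cycle passes through $v$.

Hubard and Suk \cite{HS} found $\Omega(n^{1/3})$ pairwise disjoint $4$-faces in any complete simple topological graph on $n$ vertices. Zeng \cite{Zeng} raised this to $\Omega(n)$, with a proof that gives about $n/168$ faces. In another direction, Bergold, Orthaber, Scheucher, and Schr\"oder \cite{BOSS} showed that each vertex lies on a plane $4$-cycle one of whose sides contains no vertex. Our main result improves Zeng's bound by a factor of $28$, and finds all the faces at a single vertex that can be chosen in advance.

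\begin{theorem}\label{main}
Let $G$ be a complete simple topological graph on $n\geq 4$ vertices, and let $v$ be any vertex of $G$. Then $G$ generates at least $\lceil (n-1)/6\rceil$ pairwise disjoint $4$-faces at $v$.
\end{theorem}

Taking the smallest of these faces, we obtain a bound on areas.

\begin{corollary}\label{area}
If a complete simple topological graph on $n\geq 4$ vertices lies in the unit square, then at each of its vertices there is a $4$-face of area at most $6/(n-1)$.
\end{corollary}

The bound in Theorem~\ref{main} is exact.

\begin{theorem}\label{tight}
For each $n\geq 4$, some complete simple topological graph on $n$ vertices has a vertex at which there are no more than $\lceil (n-1)/6\rceil$ pairwise disjoint $4$-faces.
\end{theorem}

Heilbronn's problem (see \cite{Roth}) asks how large the smallest triangle spanned by $n$ points of the unit square can be. Corollary~\ref{area} concerns its topological analogue for quadrilaterals, which was introduced in \cite{HS}. Zeng \cite{Zeng} showed that the smallest $4$-face can have area arbitrarily close to $2/(n-2)$. His drawing has the crossing pattern of $n$ points in convex position, and such points generate $\lfloor n/2\rfloor-1$ pairwise disjoint $4$-faces but no more. One might expect this example to be asymptotically extremal for both the area and the number of faces. It is extremal for neither.

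\begin{theorem}\label{unrooted}
For each $n\geq 4$, the unit square contains a complete simple topological graph on $n$ vertices all of whose $4$-faces have area at least $10/(3n+10)$. In particular, this graph generates at most $3n/10+1$ pairwise disjoint $4$-faces.
\end{theorem}

Let $f(n)$ be the largest number of pairwise disjoint $4$-faces that can be guaranteed in a complete simple topological graph on $n$ vertices. Our results give
\begin{equation*}
\frac{n-1}{6}\leq f(n)\leq \frac{3n}{10}+1,
\end{equation*}
which reduces the asymptotic ratio between the known bounds from $84$ to $9/5$. We have not been able to close this remaining gap, and we ask whether $f(n)=(3/10+o(1))n$.

\section{Proof of Theorem~\ref{main}}

The only outside result we need is the following theorem of Garc\'ia, Pilz, and Tejel \cite{GPT}, which builds on a lemma of Fulek and Ruiz-Vargas \cite{FRV}.

\begin{lemma}[Garc\'ia--Pilz--Tejel]\label{maximal}
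Every maximal plane subgraph of a complete simple topological graph with at least three vertices is spanning and $2$-connected.
\end{lemma}

As noted in \cite{GPT}, it follows that the star at $v$ extends to a plane graph by a spanning tree on the other vertices. The cells of this plane graph were counted in \cite{BOSS} to find one $4$-cycle through $v$. We apply the same count after discarding some vertices. A triangle that contains a discarded vertex then yields a $4$-face, an observation due to Hubard and Suk \cite{HS}. The new ingredient is the choice of the vertices to keep.

Fix $G$ and $v$. Put $m=n-1\geq 3$, and let $q$ be the maximum number of pairwise disjoint $4$-faces at $v$. We have to show that $q\geq m/6$. Label the vertices other than $v$ by the integers modulo $m$, in the clockwise order in which their edges leave $v$. An integer will also stand for the vertex labelled by its residue.

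A \emph{step} is a pair of integers $(x,y)$ with $y-x\in\{1,2\}$, and it is a \emph{unit step} if $y-x=1$. Since $G$ is simple, the triangle $vxy$ is plane. Let $\Delta(x,y)$ be the cell of this triangle that occupies the clockwise angle from $vx$ to $vy$ at $v$. The step $(x,y)$ is \emph{empty} if $\Delta(x,y)$ is bounded and contains no vertex of $G$. All other steps are \emph{non-empty}.

\begin{lemma}\label{avoid}
Let $(x,y)$ be an empty step. An edge $e$ is disjoint from $\Delta(x,y)$ in both of the following cases:
\begin{enumerate}
\item[(a)] $e=vz$, where $z$ is not congruent to an integer strictly between $x$ and $y$;
\item[(b)] $e$ is not incident to $v$, and it crosses neither $vx$ nor $vy$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $e$ is not a side of the triangle $vxy$. In both cases, the only side that $e$ could cross is $xy$, and it could do so only once. Note that all vertices other than $v,x,y$ lie outside the closure of $\Delta(x,y)$.

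In case (a), the edge $e$ leaves $v$ outside $\Delta(x,y)$ and ends outside it, so there is no crossing. In case (b), if $e$ is incident to $x$ or $y$, then it cannot cross $xy$, and its other endpoint is outside. Otherwise both endpoints are outside, and again there is no crossing.
\end{proof}

\begin{lemma}\label{cells}
Let $(x_0,x_1),\dots,(x_{s-1},x_s)$ be steps with $x_s=x_0+m$. There is a plane subgraph $H$ on the vertices $v,x_1,\dots,x_s$, containing all the edges $vx_i$, with distinct cells $F_1,\dots,F_s$ such that:
\begin{enumerate}
\item[(a)] $F_i$ is bounded by a cycle through $v$, and near $v$ it occupies exactly the clockwise angle from $vx_{i-1}$ to $vx_i$;
\item[(b)] $F_i=\Delta(x_{i-1},x_i)$ whenever the step $(x_{i-1},x_i)$ is empty;
\item[(c)] if $a_k$ of these cells have a $k$-cycle as their boundary, then $2a_3+a_4\geq s+2$.
\end{enumerate}
\end{lemma}
\begin{proof}
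We have $s\geq 2$ because $m\geq 3$. Let $H_0$ consist of all the edges $vx_i$, together with the edges $x_{i-1}x_i$ of the empty steps. By Lemma~\ref{avoid}(a), no edge of the first kind crosses an edge of the second kind. By Lemma~\ref{avoid}(b), it follows that no two edges of the second kind cross. So $H_0$ is plane. For an empty step, $\Delta(x_{i-1},x_i)$ contains no vertex, so it is a cell of every plane subgraph containing $H_0$. If all $s$ steps are empty, we take $H=H_0$, and (c) holds since $a_3=s\geq 2$.

Otherwise, $H_0-v$ is a forest. Applying Lemma~\ref{maximal} to the subgraph induced by $v,x_1,\dots,x_s$, we extend $H_0$ to a $2$-connected plane graph $H_1$. Then $H_1-v$ is connected, so it has a spanning tree $T$ containing $H_0-v$. Let $H=H_0\cup T$. This graph is $2$-connected, so the boundary of each cell is a cycle, and this cycle passes through $v$ because $T$ is acyclic. Thus the cells of $H$ correspond bijectively to the $s$ angles at $v$, which gives (a) and (b). Write $|F_i|$ for the length of the boundary cycle of $F_i$. As $H$ has $2s-1$ edges,
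\begin{equation*}
2a_3+a_4\geq \sum_{i=1}^s (5-|F_i|)=5s-2(2s-1)=s+2. \qedhere
\end{equation*}
\end{proof}

We keep track of this count by a score. There are three kinds of \emph{moves}:
\begin{itemize}
\item a single non-empty step, with score $+1$;
\item a single empty step, with score $-1$;
\item two consecutive empty steps $(x,y),(y,z)$, called a \emph{double move}, with score $0$.
\end{itemize}
A \emph{walk} is a sequence of moves, each starting at the integer where the previous one ends. Its score is the sum of the scores of its moves. A \emph{tour} is a walk from some integer $x$ to $x+m$.

\begin{lemma}\label{tour}
If a tour has score $w$ and contains $c$ double moves, then $q\geq c$ and $q\geq w/2$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{cells} to the steps of the tour. In a double move $(x,y),(y,z)$ of the tour, the vertices $x$ and $z$ are different, since the two cells of a triangle cannot both be bounded. So the cells $\Delta(x,y)$ and $\Delta(y,z)$, together with the interior of the edge $vy$, form a $4$-face at $v$. These $c$ faces are pairwise disjoint, hence $q\geq c$.

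Suppose that the tour has $a$ moves of score $+1$ and $b$ moves of score $-1$, so that $w=a-b$ and $s=a+b+2c$. Among the cells $F_i$ of the $a$ non-empty steps, let $d_3$ be triangular and $d_4$ be quadrilateral. Lemma~\ref{cells}(c) says that $2(b+2c+d_3)+d_4\geq a+b+2c+2$, that is,
\begin{equation*}
2c+2d_3+d_4\geq w+2.
\end{equation*}
At most one of these $d_3+d_4$ cells is unbounded. Each bounded quadrilateral one is a $4$-face at $v$. Each bounded triangular one contains a vertex $z$ of $G$, because its step is non-empty. By Lemma~\ref{maximal}, applied to $z$ and the three corners, two edges join $z$ to corners inside the cell. They cut off a $4$-face whose boundary contains all three corners, including $v$. Therefore $q\geq c+d_3+d_4-1\geq w/2$.
\end{proof}

For integers $x\leq y$, let $\sigma(x,y)$ be the largest score of a walk from $x$ to $y$, with $\sigma(x,x)=0$. Two consecutive steps can always be traversed with non-negative score: we use a double move if both are empty, and two single moves otherwise. Hence
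\begin{equation}\label{short}
\sigma(x,x+2)\geq 0 \quad\text{and}\quad \sigma(x,x+3)\geq 0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $t$ be the number of empty unit steps modulo $m$. If $t=0$, then the unit steps form a tour of score $m$, and Lemma~\ref{tour} finishes the proof. So let $t\geq 1$. Enumerate the integers $p$ for which $(p,p+1)$ is empty as $\dots<p_0<p_1<\cdots$, so that $p_{i+t}=p_i+m$. Put $\ell_i=p_{i+1}-p_i$. Call the index $i$ \emph{linked} if there is a double move from $p_i$ to $p_{i+1}+1$. An index with $\ell_i=1$ is always linked, and a linked index has $\ell_i\leq 3$.

Imagine two walkers who stand at $p_i$ and $p_i+1$, and who have to advance to $p_{i+1}$ and $p_{i+1}+1$. They can either exchange their order or keep it. Their best total scores in these two cases are
\begin{align*}
A_i&=\sigma(p_i,p_{i+1}+1)+\sigma(p_i+1,p_{i+1}),\\
B_i&=\sigma(p_i,p_{i+1})+\sigma(p_i+1,p_{i+1}+1),
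\end{align*}
respectively. We claim that
\begin{equation}\label{walkers}
A_i\geq \ell_i-1 \ \text{ for every $i$}, \qquad B_i\geq \ell_i \ \text{ if $i$ is not linked}.
\end{equation}
To check this, shift the labels so that $p_i=0$, and write $\ell=\ell_i$. The $\ell-1$ unit steps between $1$ and $\ell$ are non-empty, so $\sigma(1,\ell)\geq \ell-1$. Also $\sigma(0,\ell+1)\geq 0$: this is \eqref{short} when $\ell\leq 2$, and unit steps give the score $\ell-3$ when $\ell\geq 3$. This proves the bound on $A_i$.

Now suppose that $i$ is not linked, so $\ell\geq 2$. If $\ell=2$, then $(0,1)$ and $(2,3)$ are empty, so $(1,3)$ and $(0,2)$ must be non-empty, and $B_i\geq 2$. If $\ell\geq 3$, then using unit steps from $2$ to $\ell$ and from $1$ to $\ell-1$, we get
\begin{equation*}
B_i\geq 2(\ell-2)+\sigma(0,2)+\sigma(\ell-1,\ell+1).
\end{equation*}
For $\ell\geq 4$, this is at least $\ell$ by \eqref{short}. For $\ell=3$, one of the steps $(0,2)$ and $(2,4)$ is non-empty because $i$ is not linked, so the right-hand side is at least $3$. This proves \eqref{walkers}.

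Let $L$ be the number of linked indices modulo $t$. We distinguish two cases.

\medskip
\noindent\emph{Case 1: $L<t$, or $t$ is even.} Put $h=\lceil L/2\rceil$. We can select $h$ linked indices no two of which are consecutive modulo $t$, by taking every second index in each maximal block of linked indices, starting with the first. Since $p_{i+1}+1\leq p_{i+2}$, the corresponding double moves do not overlap, and unit steps complete them to a tour. By Lemma~\ref{tour}, we have $q\geq h$.

Next, choose a set $J\subset\{0,\dots,t-1\}$ of size $2h$ that contains all the linked indices. Start two walkers at $p_0$ and $p_0+1$, and advance them for $i=0,\dots,t-1$, exchanging their order exactly when $i\in J$. As $|J|$ is even, both walkers complete tours. By \eqref{walkers}, the scores of these tours add up to at least $\sum_{i=0}^{t-1}\ell_i-|J|=m-2h$. By Lemma~\ref{tour}, each score is at most $2q$. Therefore
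\begin{equation*}
m\leq 4q+2h\leq 6q.
\end{equation*}

\noindent\emph{Case 2: $L=t$, and $t$ is odd.} Every index is linked, so $m\leq 3t$. For any $i$, the double moves of the $(t-1)/2$ indices
\begin{equation}\label{alternate}
i+1,\ i+3,\ \dots,\ i+t-2
\end{equation}
do not overlap, and they lie between $p_{i+1}$ and $p_i+m$. As in Lemma~\ref{tour}, they give $(t-1)/2$ pairwise disjoint $4$-faces at $v$. If $m\leq 2t$, then $t\geq 3$, and we get $q\geq (t-1)/2\geq t/3\geq m/6$.

If $m>2t$, we find one more face. Apply Lemma~\ref{cells} to the $m$ unit steps, and let $d_3$ and $d_4$ count the triangular and quadrilateral cells of the non-empty steps. Then $2d_3+d_4\geq m+2-2t\geq 3$. The graph $H$ is now spanning, so a cell counted by $d_3$ contains no vertex and must be unbounded. Thus either $d_3=1$ and $d_4\geq 1$, or $d_3=0$ and $d_4\geq 3$. Either way, the cell $F$ of some non-empty step $(y,y+1)$ is bounded and quadrilateral, so it is a $4$-face at $v$.

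Choose $i$ with $p_i<y<p_{i+1}$, and let $(x,x')$ be a step in one of the double moves given by \eqref{alternate}. Then $y+1\leq x<x'<y+m$. The boundary of $F$ consists of the edges from $v$ to $y$ and $y+1$, and two further edges that cross no edge incident to $v$. By Lemma~\ref{avoid}, this boundary is disjoint from $\Delta(x,x')$. The connected set $\Delta(x,x')$ lies outside $F$ near $v$, so its closure is disjoint from $F$. Hence $F$ is disjoint from the $(t-1)/2$ faces above, and $q\geq (t+1)/2>m/6$.
\end{proof}

\section{Proof of Theorem~\ref{tight}}

Both of our constructions use an operation that joins two drawings. It relies on routing new edges alongside old ones, as in the vertex duplication of Harborth and Mengersen \cite{HM}, which is also used in \cite{BOSS}. All edges from now on are piecewise smooth, and we regard the plane as a sphere with a point at infinity.

A \emph{rooted graph} is a complete simple topological graph with a distinguished vertex, the \emph{root}, on the boundary of its unbounded cell. For use in the next section, we allow it to carry finitely many \emph{marks}, which are points not on the drawing.

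Let $X$ be a rooted graph. Removing a small open disc around the root from the sphere leaves a closed disc $D_X$. It contains the marks, the other vertices, and all edges between these vertices. The edge from a vertex $x$ to the root is shortened to an arc $\gamma_x$ that ends at a point $\hat x\in\partial D_X$, and these arcs are pairwise disjoint. Fix a point $o_X\in\partial D_X$ in the unbounded cell of $X$. For a second rooted graph $Y$, we use the same notation. The \emph{join} $X*Y$ is built as follows.
\begin{enumerate}
\item Take a round disc $D$, and glue $D_X$ and $D_Y$ to it along two disjoint arcs of $\partial D$. The glued arc of $\partial D_X$ contains all the points $\hat x$ in its interior and avoids $o_X$, and likewise for $Y$. Embed the resulting closed disc in a sphere, and fix a point $b$ outside it.
\item Place the new root $v$ on $\partial D$, away from the two glued arcs. Keep the vertices and marks in $D_X$ and $D_Y$, and the edges between vertices of the same disc.
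\item For vertices $x\in D_X$ and $y\in D_Y$, draw the edge $xy$ along $\gamma_x$, the chord $\hat x\hat y$ of $D$, and $\gamma_y$. For each vertex $z\neq v$, draw the edge $zv$ along $\gamma_z$ and the chord $\hat zv$. The edges that follow the same arc $\gamma_z$ run side by side in a narrow strip, in the order in which their chords leave $\hat z$, so that they do not cross.
\item Choose a point $o\in D$ very close to $v$, in the angle between the edges going to $D_X$ and those going to $D_Y$. Declare $o$ to be the point at infinity.
\end{enumerate}
Two new edges can cross only where their chords do. A new edge that follows $\gamma_x$ crosses an old edge in $D_X$ exactly when $\gamma_x$ does, and likewise for $Y$. So $X*Y$ is simple, and it is a rooted graph by the choice of $o$. The subgraph induced by $v$ and the vertices in $D_X$ is a homeomorphic copy of $X$. The homeomorphism respects the unbounded cells, since $o$ and $o_X$ lie in the same cell of this subgraph. The same holds for $Y$.

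Let $C$ be a plane cycle of length $3$ or $4$ in $X*Y$. Its vertices in $D_X$ are consecutive along $C$. Indeed, otherwise $C=xux'u'$ with $x,x'\in D_X$ and $u,u'\notin D_X$, and two of the four chords used by $C$ would cross. If $C$ has at least two vertices in $D_X$, let $C_X$ be the cycle of $X$ obtained by contracting the other vertices of $C$, if there are any, to the root. The cycle $C_X$ is plane, as it agrees with $C$ in $D_X$ up to a shift within the strips. Let $F_X$ be the face that it encloses in $X$. If $C$ has at most one vertex in $D_X$, put $F_X=\emptyset$. We define $F_Y$ in the same way. Finally, $C$ and its face are called \emph{mixed} if $C$ passes through $v$, a vertex in $D_X$, and a vertex in $D_Y$.

\begin{lemma}\label{join}
Let $F$ be the face enclosed by $C$, and let $z\in D_X$ be either a mark or a vertex not on $C$.
\begin{enumerate}
\item[(a)] If $C$ is not mixed, then $z\in F$ if and only if $z\in F_X$.
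\item[(b)] If $C$ is mixed, then $z\in F$ if and only if $z\notin F_X$.
\end{enumerate}
The same holds with $Y$ in place of $X$. Moreover, every mixed face contains $b$.
\end{lemma}
\begin{proof}
Take a generic arc in $D_X$ from $z$ to $o_X$. If $C$ has at least two vertices in $D_X$, then the numbers of crossings of this arc with $C$ and with $C_X$ have the same parity. Otherwise, $C$ either avoids $D_X$ or runs back and forth along a single $\gamma_x$, and the arc crosses $C$ an even number of times. The point $o_X$ is outside $F_X$, and it can be connected to $b$ without meeting the drawing. So $C$ separates $z$ from $b$ if and only if $z\in F_X$.

It remains to show that $C$ separates $b$ from $o$ if and only if it is mixed. We can travel from $o$ around $v$ and on to $b$, crossing each edge from $v$ to $D_X$ once and no other edge. Thus $C$ separates $b$ from $o$ exactly when it passes through $v$, with one neighbor of $v$ in $D_X$ and the other in $D_Y$. Since the vertices of $C$ in each disc are consecutive, this happens exactly when $C$ is mixed.
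\end{proof}

Let $P_r$ be the rooted graph formed by $r+1$ points in convex position and the straight segments between them, with any one of the points as the root.

\begin{proof}[Proof of Theorem~\ref{tight}]
For a rooted graph $X$, let $q(X)$ be the maximum number of pairwise disjoint $4$-faces at its root. We claim that
\begin{equation}\label{recursion}
q(X*Y)\leq \max\{q(X)+q(Y),\ q(X)+1,\ q(Y)+1\}.
\end{equation}
Consider a family of pairwise disjoint $4$-faces at the root of $X*Y$. Each member is mixed, or is generated by the copy of $X$ or the copy of $Y$. If no member is mixed, there are at most $q(X)+q(Y)$ members. Otherwise there is exactly one mixed member $F$, because all mixed faces contain $b$. Its boundary has only one vertex in one of the two discs, say $D_Y$. Then $F_Y=\emptyset$, and by Lemma~\ref{join}(b), the face $F$ contains all the other vertices in $D_Y$. Every $4$-face of the copy of $Y$ has such a vertex on its boundary, so it meets the open set $F$. Hence the family has at most $q(X)+1$ members, which proves \eqref{recursion}.

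Next, let $X=P_4$, $Y=P_2$, and $S=X*Y$. We show that $q(S)\leq 1$. The graph $P_2$ has no $4$-face. Any two $4$-faces of $P_4$ contain a common triangle, and any two mixed faces contain $b$. Finally, let $F$ be a mixed $4$-face. Its boundary has at most two vertices in $D_X$, and $F_X$ contains no vertex because $P_4$ is in convex position. By Lemma~\ref{join}(b), the face $F$ contains all the remaining vertices in $D_X$. A $4$-face at the root in the copy of $P_4$ has three boundary vertices in $D_X$, so it meets $F$. Thus $q(S)\leq 1$.

Put $S_1=S$ and $S_{j+1}=S_j*S$. Then $S_j$ has $6j+1$ vertices, and $q(S_j)\leq j$ by \eqref{recursion} and induction. To finish, take $j=\lceil (n-1)/6\rceil$ and delete $6j+1-n$ vertices other than the root.
\end{proof}

\section{Proof of Theorem~\ref{unrooted}}

We place a small number of marks so that each $4$-face contains two of them. Then we enlarge a neighborhood of every mark, as is done in \cite{HS,Zeng}. Call a rooted graph \emph{well marked} if every $3$-face at the root contains at least one mark, and every $4$-face, at the root or not, contains at least two.

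\begin{lemma}\label{marks}
For each $j\geq 1$, there is a well marked rooted graph with $5j+1$ vertices and $3j$ marks.
\end{lemma}
\begin{proof}
Let $X$ and $Y$ be well marked, each with at least one mark. We examine the faces $F$ of $X*Y$ using Lemma~\ref{join}.

Suppose that $F$ is a $3$-face at the root. If it is mixed, then $F_X=F_Y=\emptyset$, and $F$ contains all the marks. If not, then $F_X$ or $F_Y$ is a $3$-face at the root, so $F$ contains a mark.

Suppose that $F$ is a $4$-face that is not mixed. If at least three of its boundary vertices lie in one disc, then $F_X$ or $F_Y$ is a $4$-face. Otherwise two of them lie in each disc, and both $F_X$ and $F_Y$ are $3$-faces at the root. In either case, $F$ contains two marks.

This leaves the mixed $4$-faces. One with two boundary vertices in $D_X$ contains all the marks of $Y$, and those marks of $X$ that lie outside $F_X$, which is a $3$-face at the root. The symmetric statement holds with $X$ and $Y$ exchanged. In particular, $X*Y$ is well marked whenever $X$ and $Y$ have at least two marks each.

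Now put one mark inside the triangle $P_2$. The diagonals of $P_3$ divide its quadrilateral into four cells, and we put one mark in each of two opposite cells. Both graphs are then well marked, and every $3$-face of $P_3$ contains exactly one of its two marks. So a mixed $4$-face of $P_3*P_2$ contains either both marks of $P_3$, or the mark of $P_2$ and one mark of $P_3$. Hence $M=P_3*P_2$ is well marked, with $6$ vertices and $3$ marks. The graphs $M_1=M$ and $M_{j+1}=M_j*M$ have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unrooted}]
Take the graph from Lemma~\ref{marks} with $j=\lceil (n-1)/5\rceil\leq (n+3)/5$, and delete vertices until $n$ remain. Surround the $3j$ marks by pairwise disjoint closed discs that avoid the drawing. Every $4$-face contains at least two of these discs. Since
\begin{equation*}
3j\cdot\frac{5}{3n+10}\leq \frac{3n+9}{3n+10}<1,
\end{equation*}
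the open unit square contains $3j$ pairwise disjoint closed rectangles, each of area $5/(3n+10)$. Apply a homeomorphism from the plane onto the open unit square that takes the discs to these rectangles. In the resulting simple topological graph, every $4$-face has area at least $10/(3n+10)$. All faces lie in the unit square, so at most $(3n+10)/10$ of the $4$-faces can be pairwise disjoint.
\end{proof}

\end{document}
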